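\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\di{\bigm|} \def\lg{\langle} \def\rg{\rangle}
\def\f{\noindent}
\def\demo{\f{\bf Proof}\hskip10pt}
\def\qed{\hfill $\Box$}

\begin{document}
\title{On the Metanorm of Finite $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metanorm $M(G)$ of a group $G$ is the intersection of the
normalizers of its non-abelian subgroups. An and Zhang proved that a
finite $p$-group $G$ with $M(G)=G$ has class at most $3$, and that
its derived group lies in each of its non-abelian subgroups. In this
paper, the hypothesis $M(G)=G$ is removed. We prove that $M(G)\le
Z_3(G)$ for every finite $p$-group, and hence for every locally
nilpotent group. The bound is best possible for every prime. We also
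prove that $M(G)'$ lies in every non-abelian subgroup of a finite
$p$-group $G$, unless $G$ contains one of two groups of order $64$.

\medskip
\noindent{\bf Keywords} metanorm, metahamiltonian groups, minimal
non-abelian groups, upper central series

\noindent{\it 2020 Mathematics subject classification:} 20D15, 20F14.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

The norm of a group is the intersection of the normalizers of all its
subgroups. It was introduced by Baer \cite{Baer}, and it is the whole
group exactly when the group is Dedekindian. Dedekindian groups have
class at most $2$. In 1960, Schenkman \cite{Sch} showed that this
bound is a special case of a fact about arbitrary groups:

\begin{thm}\label{schenkman}
The norm of a group $G$ is contained in $Z_2(G)$.
\end{thm}

The {\it metanorm} $M(G)$ consists of the elements of $G$ which
normalize every non-abelian subgroup. The non-abelian groups with
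$M(G)=G$ are the metahamiltonian groups. For a finite metahamiltonian
$p$-group $G$, An and Zhang \cite[Theorems 3.4 and 3.5]{AZ} proved
that $G$ has class at most $3$ and that $G'$ lies in every
non-abelian subgroup. Fang and An \cite{FA} used these results to
classify such groups. See Brescia, Ferrara and Trombetti \cite{BFT}
for the general structure theory and its history.

The metanorm was studied by De Falco, de Giovanni, Kurdachenko and
Musella \cite{DGKM1,DGKM2}. The work closest to ours is
\cite{DGKM2}, which takes Theorem \ref{schenkman} as its starting
point and investigates how $M=M(G)$ is embedded in $G$. Among other
results, it is shown there that if $G$ is locally graded and $M$ is
not nilpotent, then $M'/M''$ is an eccentric chief factor, and is the
only obstruction to a hypercentral embedding of $M$.

In this paper, both theorems of An and Zhang are extended to all
finite $p$-groups. The main result, Theorem \ref{main}, is that
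$$M(G)\le Z_3(G)$$
for every finite $p$-group $G$. For no prime can $Z_3(G)$ be replaced
by $Z_2(G)$. The same inclusion follows for all locally nilpotent
groups (Corollary \ref{locnil}), so for these groups we obtain the
exact analogue of Theorem \ref{schenkman}. We are not aware of an
earlier proof of this inclusion. Note that applying \cite{AZ} to
$M(G)$ bounds only the class of $M(G)$ itself, whereas the problem is
to control the action of $G$ on $M(G)$. In Theorem \ref{derived} we
show that $M(G)'$ lies in every minimal non-abelian subgroup $K$ of a
finite $p$-group $G$, apart from two configurations with $|K|=8$.
Both configurations occur.

\section{Preliminaries}

We write $[a,b]=a^{-1}b^{-1}ab$, and longer commutators are
left-normed. We use $G_i$ and $Z_i(G)$ for the terms of the lower and
upper central series. When $G$ is understood, we put $M=M(G)$,
$Z_i=Z_i(G)$ and $Z=Z(G)$. The subgroup of $p$-th powers in $Z$ is
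$Z^p$. We use $C_n$ for a cyclic group of order $n$, $H*K$ for a
central product, and $M_2(2,2)$ for $\lg x,y\di x^4=y^4=1,
x^y=x^{-1}\rg$. Other notation follows \cite{Hup}.

The identities $[a,bc]=[a,c][a,b]^c$ and $[ab,c]=[a,c]^b[b,c]$ and
the inclusion $[Z_r,G_i]\le Z_{r-i}$ are used freely. In particular,
$[Z_2,G']=1$. For $n\in Z_r$, $a\in G_i$ and $b\in G_j$, Witt's
formula gives
\begin{equation}\label{witt}
[n,[a,b]]\equiv [n,a,b][n,b,a]^{-1}\pmod{Z_{r-i-j-1}}.
\end{equation}
A $p$-group is {\it $p$-abelian} if the $p$-th power map is an
endomorphism. For odd $p$, this holds whenever the derived group is
central and of exponent at most $p$.

The first lemma is immediate from the definition of the metanorm.

\begin{lem}\label{basic}
Let $G$ be a group, $H\le G$ and $N\unlhd G$.

{\rm (1)} $H\cap M(G)\le M(H)$ and $M(G)N/N\le M(G/N)$.

{\rm (2)} If $H$ is non-abelian and $w\in H$, then $[M(G),w]\le H$.
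\end{lem}

\begin{lem}\label{A1}{\rm (see \cite[Theorem 2.2]{AZ})}
A non-abelian two-generator finite $p$-group $K$ is minimal
non-abelian if and only if $|K'|=p$, and if and only if
$Z(K)=\Phi(K)$.
\end{lem}

Thus, if $[t,w]$ has order $p$ and commutes with $t$ and $w$, then
$\lg t,w\rg$ is minimal non-abelian and
\begin{equation}\label{cent}
C_{\lg t,w\rg}(w)=\lg w,t^p,[t,w]\rg.
\end{equation}

\begin{thm}\label{kappe}{\rm (\cite{Kap}, \cite[Theorem 7.13]{Rob})}
Suppose that $g\in G$ and $[g,w,w]=1$ for all $w\in G$. Then $\lg
g\rg^G$ is abelian, and $[g,a,b]=[g,b,a]^{-1}$ for all $a,b\in G$.
\end{thm}

\begin{thm}\label{alperin}{\rm (\cite{Alp}, \cite[III, 12.1]{Hup})}
Let $p$ be odd and let $E$ be maximal among the elementary abelian
normal subgroups of a finite $p$-group $G$. Then every element of
order $p$ in $C_G(E)$ lies in $E$.
\end{thm}

The next lemma is known, and its first step is due to Thompson (see
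\cite[III, \S12]{Hup}). We include a proof of the form we need.

\begin{lem}\label{pcentral}
Let $p$ be odd and let $C$ be a finite $p$-group with $\Omega_1(C)\le
Z(C)$. Then, for each $i\ge 0$, the elements of order dividing $p^i$
form a subgroup $\Omega_i(C)$, and
$$(ab)^{p^i}=a^{p^i}b^{p^i}\quad\mbox{for all } a\in C,\ b\in\Omega_{i+1}(C).$$
\end{lem}
\demo Write $\Omega_i=\Omega_i(C)$. Let $A/\Omega_1$ be a maximal
elementary abelian normal subgroup of $C/\Omega_1$. Then $A$ is
$p$-abelian, so $[a,c]^p=a^{-p}(a^p)^c=1$ for $a\in A$ and $c\in C$.
Hence $A/\Omega_1$ is central, and it equals $\Omega_1(C/\Omega_1)$
by Theorem \ref{alperin}. Thus $C/\Omega_1$ inherits the hypothesis.
Induction gives the first assertion and
$[\Omega_{i+1},C]\le\Omega_i$.

Let $i\ge1$ and $b\in\Omega_{i+1}$. Modulo $\Omega_{i-1}$, the
element $[a,b]$ is central of order at most $p$. Hence
$(ab)^p=a^pb^pd$ with $d\in\Omega_{i-1}$. Since $b^p,d\in\Omega_i$,
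the formula follows by induction on $i$. \qed

\section{Properties of the metanorm of finite $p$-groups}

In this section $G$ is a finite $p$-group unless otherwise stated. We
call $x\in G$ {\it special} if $[n,x,x]\ne1$ for some $n\in M$. The
first part of the following lemma adapts \cite[Theorem 3.3]{AZ}.

\begin{lem}\label{special}
Suppose that $n\in M$, $u=[n,x]$ and $[u,x]\ne1$. Put $K_x=\lg
x\rg^M$.

{\rm (1)} $K_x=\lg x,u\rg$ is minimal non-abelian, so $K_x'=\lg
[u,x]\rg$ has order $p$.

{\rm (2)} Every non-abelian subgroup containing $x$ contains $K_x$.
In particular, $K_x'\le\lg t,x\rg'$ whenever $[t,x]\ne1$.

{\rm (3)} $C_G(x)=\lg x\rg\Phi(K_x)=\lg x,u^p,[u,x]\rg$.
\end{lem}
\demo Part (2) follows from Lemma \ref{basic}(2), and gives
$K:=K_x=\lg x,u\rg=\lg x,x^n\rg$. By (2), the maximal subgroup
$A=\lg x\rg\Phi(K)$ of $K$ is abelian. So is $A^n\ne A$. Hence
$\Phi(K)=Z(K)$, and (1) follows from Lemma \ref{A1}.

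The group $C_G(x)$ normalizes $K$ and $A$, and $C_K(x)=A$. Suppose
that $C_G(x)>A$, and choose $c\in C_G(x)\setminus A$ with $c^p\in A$.
Then $K\lg c\rg/A=\lg uA\rg\times\lg cA\rg\cong C_p\times C_p$. The
subgroup $A\lg uc\rg$ is non-abelian and contains $x$ but not $u$,
contrary to (2). \qed

\begin{lem}\label{two}
Let $H=\lg w,n_1,n_2\rg\le G$, where $[n_1,n_2]=1$. Suppose that
$E=\lg [n_1,w],[n_2,w]\rg$ is central in $H$ and $E\cong C_p\times
C_p$. Then $[M,w]\le\lg w\rg E$.
\end{lem}
\demo The group $H/\lg w\rg E$ is abelian with two generators. Since
$H/C_H(w)\cong E$, its Frattini subgroup is $C_H(w)/\lg w\rg E$. Let
$h_1,h_2\in H$ represent a basis of $H/\lg w\rg E$. Then $\lg
w,h_1\rg E$ and $\lg w,h_2\rg E$ are non-abelian, and their
intersection is $\lg w\rg E$. Now apply Lemma \ref{basic}(2). \qed

\medskip

We now prepare the proof that $M\le Z_3$. {\it In Lemmas
\ref{alternating}--\ref{Ccentral}, $G$ is a finite $p$-group of
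minimal order with $M\not\le Z_3$.} Choose $g\in(M\cap Z_4)\setminus
Z_3$ with $g^p\in Z_3$, and put
$$B(a,b)=[g,a,b]Z\in Z_2/Z,\qquad T(a,b,c)=[g,a,b,c]\in Z,\qquad q(w)=[g,w,w].$$
The maps $B$ and $T$ are multiplicative in each variable, their
values have order at most $p$, and they depend only on $gZ_3$. The
map $T$ is non-trivial. By minimality and Lemma \ref{basic}(1),
$G=\lg g,a,b,c\rg$ whenever $T(a,b,c)\ne1$. Let $R=\lg g\rg\Phi(G)$
and $W=\lg g\rg^G\le M$.

\begin{lem}\label{alternating}
$B(w,w)=1$ for all $w\in G$.
\end{lem}
\demo Write $Q(w)=B(w,w)$. If $Q(w)\ne1$, then $w$ is special and
$K_w'\not\le Z$. Hence Lemma \ref{special}(2) shows that
\begin{equation}\label{star}
Q(w)\ne1\mbox{ and }[t,w]\in Z\quad\mbox{imply}\quad [t,w]=1.
\end{equation}
Suppose that $v=q(y)\notin Z$ for some $y$. Then $v$ has order $p$,
and $C=C_G(v)$ is a proper subgroup containing $y$ and $\Phi(G)$. For
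$w\notin C$ we have $[g,w]\in\lg w,v\rg$, and so $Q(w)=1$.

If $p$ is odd and $x\notin C$, then $1=Q(yx)Q(yx^{-1})=Q(y)^2$, a
contradiction. So $p=2$. If $a,b,ab\notin C$, then
$Q(y)=Q(ya)Q(yb)Q(yab)Q(a)Q(b)Q(ab)=1$, again a contradiction. So
$|G:C|=2$. Take $x\notin C$ and let $z=[v,x]$. Then $G=\lg g,x,y\rg$,
and $U=\lg v,z\rg$ is a normal four-group. By Lemma \ref{special},
every special element $w\notin C$ satisfies
\begin{equation}\label{outside}
K_w=\lg w,v\rg,\qquad K_w'=\lg z\rg,\qquad C_G(w)=\lg w,z\rg.
\end{equation}
We reach a contradiction in four steps.

\medskip
Step 1. The map $B$.
\medskip

If $g\notin C$, then $G=\lg g,y\rg$. Then $K_y\unlhd G$ and $v\in Z$,
which is false. Hence $g\in C$.

The element $[g,x,y]\in Z_2$ commutes with $[g,x]$, and with $y$ by
(\ref{star}). Its square is central. So Lemma \ref{special}(2) gives
$[g,x,y]\in\{1,v\}$. Since $Q(x)=Q(xy)=1$, we have $B(x,y)B(y,x)=vZ$.
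Replacing $x$ by $xy$ if necessary, we may assume that $[g,x,y]=v$
and $B(y,x)=1$. Put $u=[g,x]$ and $h=x^{-1}y$. Then
$$B(x,h)=vZ,\qquad B(x,x)=B(h,x)=B(h,h)=1.$$
Clearly $B(g,G)=1$, and $Q(xg)=Q(hg)=1$ gives $B(G,g)=1$. Thus $B$ is
defined on $G/R$, the cosets of $R$ are $R,xR,hR,yR$, and $C=R\cup
yR$. Moreover, $[g,w]\in Z_2$ for $w\in R\cup hR$, and $[g,w]\in
uZ_2\ne Z_2$ for $w\in xR\cup yR$.

Every $w\in hR$ is special, since $[u,w,w]=z$. Applying (\ref{star})
to the elements of $yR$, we get $Z_2\le Z(C)$. If $t\in Z_2\setminus
Z$, then $[t,h]$ is a central involution, and so $[t,h]=z$ by Lemma
\ref{special}(2). Hence $Z_2=UZ$. For $w\in xR$ we have $[g,w]\in\lg
w\rg U$. Therefore
\begin{equation}\label{xtype}
q(w)\in\lg z\rg\quad\mbox{and}\quad \lg w\rg\cap uZ_2\ne\emptyset\qquad(w\in xR).
\end{equation}

\medskip
Step 2. $Z=\lg z\rg$.
\medskip

Since $q(xg)=[u,g]q(x)$, we have $[u,g]\in\lg z\rg$. From $[u,y]=v$
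and $[u,x]\in\lg z\rg$ we get $[u,h]\in v\lg z\rg$. Hence $[u,h^2]=z$
and $[u^2,h]=1$. As $u^2\in Z_2\le Z(C)$, it follows that $u^2\in Z$.
Also $[g,h^2]=[g,h]^2q(h)\in Z$, so $[g,xh^2]\in uZ$ and
$$q(xh^2)=[u,xh^2]=zq(x).$$
Thus there are $x_0,x_1\in xR$ with $q(x_0)=1$ and $q(x_1)=z$. Choose
$u_1\in\lg x_1\rg\cap uZ_2$.

The square of each element of $uZ_2$ lies in $u^2Z^2$. Let
$m=[g,y]\in uZ_2$. Then $[g^2,y]=m^2[u,g]$ is central, and so is
trivial by (\ref{star}). Hence $m^2=[u,g]\in\lg z\rg$ and $u_1^2\in
Z^2\lg z\rg$. On the other hand, $C_G(x_1)/\lg z\rg$ is cyclic by
(\ref{outside}), and $u_1\notin Z$. So $Z=\lg u_1^2,z\rg=Z^2\lg
z\rg$. Thus $Z=\lg z\rg$ and $Z_2=U$.

\medskip
Step 3. $W$ is abelian and $W<C_G(W)$.
\medskip

Now $W=\lg g,u,v,z\rg$ and $u^2=m^2=[u,g]$. Hence
$[g^2,x]=[g^2,y]=1$, so $g^2\in Z$ and $W/Z$ is elementary abelian.
Let $w\in xR$. Since $(wg)^2\equiv w^2u\pmod U$, there is
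$w_*\in\{w,wg\}$ with $w_*^2\notin uU$. By (\ref{xtype}),
\begin{equation}\label{fourth}
\lg w_*^4\rg\cap uU\ne\emptyset.
\end{equation}
As $[g,w_*^2]=[g,w_*]^2q(w_*)\in Z$, we have $[g,w_*^4]=1$. So
$[u,g]=1$. Hence $W$ is abelian, and $V=\lg u,v,z\rg$ is an
elementary abelian normal subgroup of $G$ with $|W:V|=2$.

Let $N=C_G(W)$. Then $N\le R$. Since $q(x_0)=1$, we have $x_0^2\in N$
and $(x_0g)^2\in N$. Taking $w=x_0$ in (\ref{fourth}), we see that
$N/Z$ is not elementary abelian. Hence $N>W$.

\medskip
Step 4. The contradiction.
\medskip

Choose $S=W\lg s\rg\unlhd G$ with $S\le N$ and $|S:W|=2$. Then $S$ is
abelian, and $[s^2,w]=[s,w]^2\in Z$ for all $w\in G$. So $s^2\in U$
and $S/U$ is elementary abelian.

We claim that $C_S(w)\le W$ if $w=x_1$ or $w\in hR$. By
(\ref{outside}), $C_S(w)U/U$ has order at most $2$. So it suffices to
find an element of $W\setminus U$ commuting with $w$. For $w=x_1$,
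take $u_1$. For $w\in hR$, we have $[g,w]\in U=[V,w]$, so some
element of $gV$ commutes with $w$. This proves the claim.

The map $w\mapsto[s,w]V$ is a homomorphism from $G$ to $W/V\cong C_2$
which is trivial on $R$. There are two cases.

Case 1. $[s,x]\in V$. Then $[s,x_1]\in V$. The element $[g,x_1]\in
u_1U$ does not commute with $x_1$, so it lies in $u_1vZ$. Hence
$V=\lg u_1\rg\times\lg[g,x_1],[v,x_1]\rg$. After multiplying $s$ by
an element of $\lg g,v\rg$, we have $[s,x_1]\in\lg u_1\rg$. Then
$z\notin\lg s,x_1\rg'$, so $[s,x_1]=1$ by Lemma \ref{special}(2).
This contradicts the claim.

Case 2. $[s,x]\notin V$. Then $[s,x_0]\in gV$, and
$[s,x_0^2]=[s,x_0]^2[s,x_0,x_0]\in uU$. The map $n\mapsto[s,n]$ is a
homomorphism from $N$ to $W$ commuting with the action of $G$. Its
image is normal in $G$ and meets $uU$, and so it contains $V$. Now
$[s,w]\in V$ for $w=y$ or for $w=h$. For this $w$, the element
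$[s,wn]=[s,n][s,w]$ takes every value in $V$ as $n$ runs over $N$. If
$w=y$, the value $z$ contradicts (\ref{star}). If $w=h$, the value
$1$ contradicts the claim. \qed

\begin{lem}\label{structure}
The prime $p$ is odd. Moreover, $g$ and an element $x\in G$ may be
chosen so that, with $u=[g,x]$ and $|Z|=p^k$, the following hold.

{\rm (1)} $u\in\lg x\rg\setminus Z_2$, $Z=\lg u^p\rg$ and
$W'\le\Omega_1(Z)$.

{\rm (2)} The elements $[g,a,b]$ generate a normal subgroup $U\cong
C_p\times C_p$. The group $C=C_G(U)$ satisfies $R<C<G$ and
$|G:R|=p^2$. Also $x\notin C$, and $B(x,y)\ne1$ for all $y\in
C\setminus R$.

{\rm (3)} $g^p\in Z_2$ and $g^{p^k}\in UZ\setminus Z$. The map
$\theta(w)=[g^p,w]=[g,w]^p$ is a homomorphism from $G$ to $Z$, and
$\theta(y)=1$ for some $y\in C\setminus R$.
\end{lem}
\demo Put $\Omega=\Omega_1(Z)$. By Lemmas \ref{special}(1) and
\ref{alternating}, $q(w)\in\Omega$ for all $w$. Theorem \ref{kappe},
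applied to $G/\Omega$, gives
\begin{equation}\label{skew}
W'\le\Omega,\qquad [g,a,b]\equiv[g,b,a]^{-1}\pmod\Omega.
\end{equation}
In particular, $p$-th powers of elements of $W$ lie in $Z(W)$. All
this holds for every admissible choice of $g$.

\medskip
Step 1. The choice of $x$ and $g$.
\medskip

Suppose that $T(y,x,x)=1$ for all $x,y$. Then $T$ is alternating in
all three variables. Let $T(a,b,c)\ne1$. Then $[g,b,c]$ does not
commute with $a$. The elements $[g,b,a]$ and $[g,c,a]$ lie in
$[M,a]\le\lg a,[g,b,c]\rg$ and commute with $a$. By (\ref{cent}),
they lie in $\lg a\rg Z$, so one is a power of the other modulo $Z$.
This is impossible, since the first commutes with $b$ but not $c$,
and the second with $c$ but not $b$.

So $z=T(y,x,x)\ne1$ for some $x,y$. Then $G=\lg g,x,y\rg$ and
$|G:R|=p^2$. The element $x$ is special, and $M$ acts on
$K_x/\Phi(K_x)$ through a group of order $p$, generated by the image
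of $[g,y]$. Multiplying $g$ by a power of $[g,y]$, we may assume that
$g$ acts trivially. This does not change $B$, $T$ or $R$. Now put
$$u=[g,x],\qquad m=[g,y],\qquad v=[m,x].$$
Then $[v,x]=z$, $u\notin Z_2$, and
$$u\in C_G(x)=\lg x,v^p,z\rg=\lg x\rg Z.$$
If $u\in x^lZ$, then $u^g=u^{1-l}$. Hence $\lg g,x\rg'=\lg u\rg$. By
Lemma \ref{special}(2), $z\in\lg u\rg$, and so $z\in\lg u^p\rg$. By
(\ref{skew}), $u$ and $m$ are central modulo the normal subgroup $\lg
v\rg\Omega$, and $v$ is central modulo $\Omega$.

\medskip
Step 2. $v^p=1$.
\medskip

Suppose that $v$ has order $p^{j+1}$ with $j\ge1$, and let
$z_0=v^{p^j}\in Z$. For integers $a,b$ not both divisible by $p$, the
element $d=u^{pa}m^{pb}\in Z_2$ satisfies
$$[d,x]=v^{pb},\qquad [d,y]=v^{-pa}.$$
So $d\notin Z$, and $d$ commutes with $w=x^ay^b$. In particular, the
abelian group $\lg u^p,m^p\rg$ is not cyclic. Taking for $d$ a
suitable member of a basis of this group, we may assume that
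$z_0\notin\lg d\rg$. Every $d'\in d\Omega$ is non-central and has
$d'^p=d^p$. Hence
\begin{equation}\label{avoid}
d'\ne1\quad\mbox{and}\quad z_0\notin\lg d'\rg\qquad(d'\in d\Omega).
\end{equation}

Since $[u^rm^s,w]\equiv v^{sa-rb}\pmod\Omega$, there is $n\in\lg
u,m\rg$ with $[n,w]\in v\Omega$. Also $[g,w]\in u^am^b\lg
v\rg\Omega$. So some $g_1\in g\lg n\rg$ satisfies $[g_1,w]\in
u^am^b\Omega$. Both $[g_1,w]^p$ and $[g_1^p,w]$ lie in $d\Omega$.

Let $n_1=n^{p^j}$, so that $[n_1,w]=z_0$. As $g_1^p\in Z(W)$, there
is a power $n_2$ of $g_1^p$ such that $e=[n_2,w]$ is an element of
order $p$ in $\lg[g_1^p,w]\rg$. By (\ref{avoid}), $E=\lg z_0,e\rg\cong
C_p\times C_p$. Since $n_1,n_2\in Z(W)$ and $[e,w]=1$, Lemma
\ref{two} gives $[M,w]\le\lg w\rg E$. Hence $[g_1,w]^p$ and
$[n,w]^p=v^p$ are non-trivial elements of $\lg w\rg$. It follows that
$z_0\in\lg[g_1,w]^p\rg$, contrary to (\ref{avoid}).

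\medskip
Step 3. Proof of (1), and $p$ is odd.
\medskip

Now $u\in\lg x,z\rg$, so $z\in\lg u^p\rg\le\lg x\rg$ and
$C_G(x)=\lg x\rg$. The element $u^p$ commutes with $g$, $x$ and $y$.
Hence $Z=\lg u^p\rg=\lg x\rg\cap Z_2$ and $\Omega=\lg z\rg$. This
proves (1). By the last sentence of Step 1, the elements $[g,a,b]$
generate $U=\lg v,z\rg$. The group $C=C_G(U)$ has index $p$ and does
not contain $x$. Multiplying $y$ by a power of $x$, and redefining
$m$ and $v$ accordingly, we may assume that $y\in C$.

Suppose that $p=2$. Then $[g,x^2]=u^2\in Z$ and $[m,x^2]=vv^x=z$.
Hence $[g,yx^2]\in mZ$ and $q(yx^2)=zq(y)$. So $q(y_1)=z$ for some
$y_1\in\{y,yx^2\}$, and $K_{y_1}'=\lg z\rg$. However, $[u,y_1]\in
U\setminus Z$ is an involution commuting with $u$ and $y_1$. Thus
$z\notin\lg u,y_1\rg'\ne1$, contrary to Lemma \ref{special}(2).

\medskip
Step 4. Proof of (2) and (3).
\medskip

As $p$ is odd, (\ref{skew}) gives $[g^p,w]=[g,w]^p$. This element is
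central, because $[[g,w]^p,w']=[g,w,w']^p=1$. So $g^p\in Z_2$ and
$\theta$ is a homomorphism. Since $K_x\le\lg g,x\rg=\lg g\rg\lg
x\rg$, we may write $v=g^ix^r$. Then $z=[g^i,x]\in u^iZ$, so $p\mid
i$ and $z=u^i$. Hence $\lg g^i\rg=\lg g^{p^k}\rg$ and $x^r\in\lg
x\rg\cap Z_2=Z$. Thus $g^{p^k}\in UZ\setminus Z$. In particular $g\in
C$, and (2) follows.

For $w\in C$ we have $\theta(w)^{p^{k-1}}=[g^{p^k},w]=1$. So
$\theta(C)\le Z^p=\theta(\lg x^p\rg)$, and $\theta$ is trivial on
some element of $y\lg x^p\rg$. \qed

\medskip

We keep the notation of the statement of Lemma \ref{structure}. Note
that $W$ is $p$-abelian and $UZ\le R\cap Z(C)$. Put $Y=C\setminus R$.
For $y\in Y$ let
$$m_y=[g,y]\in Z_3\setminus Z_2,\qquad v_y=[u,y]\in U\setminus Z.$$
Both elements lie in every non-abelian subgroup containing $y$.

\begin{lem}\label{ytype}
Let $y\in Y$.

{\rm (1)} $m_y\in\lg y^p\rg UZ$, so $m_y$ commutes with $y$ and $u$.
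There are a power $\alpha=\alpha(y)$ of $p$ and an integer $\kappa$
prime to $p$ such that $y^\alpha\in m_y^\kappa UZ$. Moreover, $\lg
y\rg\cap Z_2=\lg y^{p\alpha}\rg\le Z$, and so $v_y\notin\lg y\rg Z$.

{\rm (2)} Suppose that $\lg y\rg\cap Z=1$. If $n\in C$, $n^p\in g^pZ$
and $1\ne[n,y]\in\lg y,n^{p^k}\rg$, then $n^{p^k}\in\lg v_y\rg$.
\end{lem}
\demo (1) We have $m_y\in\lg u,y\rg$, so $[m_y,y]\in\lg v_y\rg\cap
Z=1$. By (\ref{cent}), $m_y\in\lg y\rg UZ$. Since $m_y\in R$, we get
$m_y\in\lg y^p\rg UZ$. This gives $\alpha$ and $\kappa$. The rest
holds because $y^\alpha\notin Z_2$ and $y^{p\alpha}\in
\theta(y)^\kappa Z^p$.

(2) As $n^{p^k}\in UZ\le Z(C)$, we have $\lg n,y\rg=\lg n\rg\lg
y\rg$. Write $v_y=n^ay^b$. Then $n^a$ commutes with $y$, so $p\mid a$
and $n^a\in Z_2$. By (1), $y^b=1$. Now $u^a=[n^a,x]=[v_y,x]$ has
order $p$, so $\lg v_y\rg=\lg n^a\rg=\lg n^{p^k}\rg$. \qed

\begin{lem}\label{Ccentral}
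$\Omega_1(C)\le Z(C)$.
\end{lem}
\demo Let $E$ be a maximal elementary abelian normal subgroup of $G$
containing $U$. Then $E\le C$. By Theorem \ref{alperin}, it suffices
to prove that $[E,C]=1$. If not, let $E_0=E\cap Z(C)$ and choose
$s\in E\setminus E_0$ with $[s,G]\le E_0$. Then $\sigma(w)=[s,w]$
defines a non-trivial homomorphism from $C$ to $E_0$, which commutes
with the action of $G$.

We claim that $\sigma(y)\in\lg v_y\rg$ for all $y\in Y$. We may
assume that $\sigma(y)\ne1$. By (\ref{cent}), $v_y\in\lg
y,\sigma(y)\rg$. Since $v_y\notin\lg y\rg$, we may write
$\sigma(y)=y^av_y^\lambda$. The element $n=su^{-\lambda}$ satisfies
$[n,y]=y^a$. Also $n^p\in Z$, because $\lg s,u\rg$ is $p$-abelian. If
$y^a\ne1$, then $v_y\in\lg n,y\rg=\lg n\rg\lg y\rg$. As $v_y$
commutes with $y$, this gives $v_y\in\lg n^p\rg\lg y\rg\le\lg y\rg
Z$, contrary to Lemma \ref{ytype}(1). The claim follows.

Suppose that $\sigma(y)=1$ for some $y\in Y$. For $r\in R$ we have
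$$\sigma(r)=\sigma(yr)=\sigma(y^xr)\in\lg v_{yr}\rg\cap\lg v_{y^xr}\rg.$$
This intersection is trivial, since $v_{y^xr}=v_{yr}[v_y,x]$ and
$1\ne[v_y,x]\in Z$. Hence $\sigma$ is trivial, which is false. Thus
$\lg\sigma(y)\rg=\lg v_y\rg$ for all $y\in Y$.

Take $y\in Y$ with $m_y^p=\theta(y)=1$. Applying (\ref{cent}) to $\lg
s,y\rg$, we get $m_y\in\lg y,v_y\rg$. So $\lg y\rg$ contains an
element of $m_y\lg v_y\rg$. This element is non-central of order $p$,
and therefore $\lg y\rg\cap Z=1$. Let $n=gu^\lambda s^\mu$. Since
$m_y\in\lg y^p\rg UZ$ commutes with $u$ and $s$, and $\lg
gu^\lambda,s\rg$ is $p$-abelian, we have
$$n^p=g^pu^{p\lambda},\qquad [n,y]=m_yv_y^\lambda\sigma(y)^\mu\ne1.$$
As $1\ne u^{p^k}\in Z$, we can choose $\lambda$ so that
$n^{p^k}\notin\lg v_y\rg$. We can then choose $\mu$ so that
$[n,y]\in\lg y\rg$. This contradicts Lemma \ref{ytype}(2). \qed

\begin{thm}\label{main}
Let $G$ be a finite $p$-group. Then $M(G)\le Z_3(G)$. For every prime
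$p$ and every $c\ge3$, equality holds in some $p$-group of class $c$.
\end{thm}
\demo Suppose that the inclusion fails. Take a counterexample of
minimal order, with the notation above. By Lemma \ref{Ccentral}, we
may use Lemma \ref{pcentral} in $C$.

Let $y\in Y$, $\alpha=\alpha(y)$ and $f=[y,x]$, so that $y^x=yf$. By
Lemma \ref{pcentral}, the order of $f$ is the least power $\beta$ of
$p$ with $(yf)^\beta=y^\beta$. By Lemma \ref{ytype}(1), $x$ commutes
with $y^{p\alpha}$ but not with $y^\alpha$. Hence
\begin{equation}\label{order}
o(f)=p\alpha,\qquad f^\alpha=[y^\alpha,x],\qquad f^\alpha Z=B(y,x)^\kappa.
\end{equation}
From now on fix $y\in Y$ with $\theta(y)=1$.

We claim that $y^{p\alpha}=1$. If $k=1$, this holds because
$y^{p\alpha}\in Z^p$. Let $k\ge2$, $t=x^{p^{k-1}}\in R$ and
$y_\pm=t^{\pm1}y\in Y$. Then $[y_\pm,x]=f$ and $B(y_\pm,x)=B(y,x)$.
By (\ref{order}), the elements $y$, $y_+$ and $y_-$ have the same
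$\alpha$, and the same $\kappa$ modulo $p$. The element
$\theta(y_\pm)=u^{\pm p^k}$ has order $p$. So Lemma \ref{two}, with
$n_1=g^p$ and $n_2=u$, gives $m_{y_\pm}\in\lg y_\pm\rg U$. It follows
that
$$y_\pm^{p\alpha}=\theta(y_\pm)^\kappa=u^{\pm\kappa p^k}.$$
Thus $y_+$ and $y_-$ lie in the subgroup of $C$ formed by the
elements of order dividing $p^2\alpha$. Since $t^2=y_+y_-^{-1}$, so
do $t$ and $y$. On this subgroup the $p\alpha$-th power map is a
homomorphism into $Z(C)$. Hence
$y^{2p\alpha}=y_+^{p\alpha}y_-^{p\alpha}=1$, which proves the claim.

Put $m=m_y$ and $z=T(y,x,x)$. Then $U=\lg v_y,z\rg$. As $y^\alpha$
and $m$ have order $p$, we may write
$$y^\alpha=(mv_y^\mu z^\rho)^\kappa.$$
Let $d=[f,x]=f^{-1}f^x$. Lemma \ref{pcentral} and (\ref{order}) give
$d^{p\alpha}=1$ and $d^\alpha=[f^\alpha,x]=z^\kappa$. Hence the
elements $y_\nu=yd^\nu\in Y$ satisfy
$$y_\nu^\alpha=(mv_y^\mu z^{\rho+\nu})^\kappa.$$
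This element is non-central of order $p$, so $\lg y_\nu\rg\cap Z=1$.
Since $d\in G_3$ centralizes $Z_3$, we have $v_{y_\nu}=v_y$. By
(\ref{witt}) and Lemma \ref{alternating},
$$[g,f]Z=B(y,x)^2,\qquad [u,f]=z^{-1},\qquad [g,d]=[g,f,x][u,f]^{-1}=z^3.$$
So, for $n=gu^\lambda$, we have $n^p=g^pu^{p\lambda}$ and
$$1\ne[n,y_\nu]=mv_y^\lambda z^{3\nu}\in\lg y_\nu\rg\, v_y^{\lambda-\mu}z^{2\nu-\rho}.$$

Case 1. $(gu^\mu)^{p^k}\notin\lg v_y\rg$. Take $\lambda=\mu$ and
$2\nu\equiv\rho\pmod p$. Then $[n,y_\nu]\in\lg y_\nu\rg$, contrary to
Lemma \ref{ytype}(2).

Case 2. $(gu^\mu)^{p^k}\in\lg v_y\rg$. Take $\lambda=\mu+1$. Then
$n^{p^k}=(gu^\mu)^{p^k}u^{p^k}$ lies in $U$, but in neither $\lg
v_y\rg$ nor $Z$. As $p$ is odd, we can choose $\nu$ with
$v_yz^{2\nu-\rho}\in\lg n^{p^k}\rg$. This again contradicts Lemma
\ref{ytype}(2), and the inclusion is proved.

\medskip

For the last assertion, let $G$ be a $p$-group of maximal class
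$c\ge3$ with an abelian maximal subgroup $A$. An example is
$\mathbb{Z}[\zeta]/(\zeta-1)^c\rtimes\lg\zeta\rg$, where $\zeta$ is a
primitive $p$-th root of unity. If $H\le G$ is non-abelian, then
$H\cap A$ is a non-central normal subgroup of $G=HA$, and so it
contains $Z_2$. Hence $[H,Z_3]\le H$. Thus $M(G)=Z_3(G)$. \qed

\begin{cor}\label{locnil}
{\rm (1)} If $G$ is a locally nilpotent group, then $M(G)\le Z_3(G)$.

{\rm (2)} If $G$ is a finite group with hypercenter $Z_\infty(G)$,
then $M(G)\cap Z_\infty(G)\le Z_3(G)$.
\end{cor}
\demo (1) Let $g\in M(G)$ and $a,b,c\in G$. The nilpotent group
$H=\lg g,a,b,c\rg$ is residually finite, so its quotients of prime
power order separate its elements. By Lemma \ref{basic}(1) and
Theorem \ref{main}, $[g,a,b,c]$ is trivial in each of them.

(2) Let $P$ be a Sylow $p$-subgroup of $G$ and let $D$ be the Sylow
$p$-subgroup of $M(G)\cap Z_\infty(G)$. Then $D\le M(P)\le Z_3(P)$.
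Since $O^p(G)$ centralizes $D$ and $G=O^p(G)P$, we have
$[D,G,G,G]=[D,P,P,P]=1$. \qed

\medskip

We turn to the derived group of the metanorm. The reduction to a
quotient $Q_8$ below, and the use of non-normal subgroups of small
quotients, follow the proof of \cite[Theorem 3.5]{AZ}.

\begin{thm}\label{derived}
Let $K$ be a minimal non-abelian subgroup of a finite $p$-group $G$.
Then $M(G)'\le K$, unless $p=2$ and $K$ lies in a subgroup $F$ of
order $64$ of one of the following types:

{\rm (1)} $F=H\times K$, where $H\cong Q_8$ and $K\cong D_8$;

{\rm (2)} $F=H*K$, where $H\cong M_2(2,2)$, $K\cong Q_8$ and
$H/(H\cap K)\cong Q_8$.

\f In both types, $M(F)'\not\le K$ and $F$ is not metahamiltonian.
\end{thm}
\demo Suppose that $M'\not\le K$. All subgroups between $K$ and $MK$
are normal in $MK$, so $MK/K$ is a non-abelian Dedekindian group.
Hence $p=2$, and there are $a,b\in M$ with $\lg a,b\rg K/K\cong Q_8$.
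By Lemma \ref{basic}(1), we may assume that $G=\lg a,b\rg K$. We show
that $G$ is then of type (1) or (2).

Put $c=[a,b]$, and call $w\in G$ {\it outer} if $wK$ has order $4$.
We shall use the fact that a central extension of $Q_8$ has derived
group of order $2$. Indeed, if $a_1,b_1$ lift generators of $Q_8$,
then $[a_1,b_1]$, $a_1^2$ and $b_1^2$ are congruent modulo the
center. So they are central, and $[a_1,b_1]^2=[a_1^2,b_1]=1$.

\medskip
Step 1. $G$ centralizes $K/\Phi(K)$.
\medskip

By Theorem \ref{main}, $c\in Z_2$. By Lemma \ref{special}(1),
$[c,a]^2=[c,b]^2=1$. So $c^2$ is central in $\lg a,b\rg$, and it lies
in $K$. If $c^2\notin\Phi(K)$, then $\lg a,b\rg\cap K\le
C_K(c^2)=\lg c^2\rg\Phi(K)$. Then $\lg a,b\rg\Phi(K)/\Phi(K)$ is a
central extension of $Q_8$ in which $c$ has order $4$, which is
impossible. Hence $c^2\in\Phi(K)$.

The group $G=MK$ acts on $K/\Phi(K)$ through a group of order at most
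$2$, so $c$ acts trivially. If the action is not trivial, then
$K=\lg x,[n,x]\rg$ for some $x\in K$ and $n\in M$. By Lemma
\ref{special}(3), $A=\lg x\rg\Phi(K)$ equals $C_G(x)$. Then $A\lg
c\rg$ is non-abelian and meets $K$ in $A$, contrary to Lemma
\ref{special}(2).

\medskip
Step 2. $w^2\in c\Phi(K)$ for every outer $w$.
\medskip

By Step 1, $G/\Phi(K)$ is a central extension of $Q_8$. Write
$w^2=c\delta$ with $\delta\in K$, and suppose that
$\delta\notin\Phi(K)$. Choose $x\in K\setminus\lg\delta\rg\Phi(K)$.
For each $r\in K$, the subgroup $\lg wr,x\rg\Phi(K)$ does not contain
$c$. So it is not normalized by $\lg a,b\rg$, and it is abelian.
Hence $x\in Z(K)=\Phi(K)$, a contradiction.

\medskip
Step 3. $|K|=8$.
\medskip

If not, choose $L\unlhd G$ with $K'\le L<\Phi(K)$ and
$|\Phi(K):L|=2$. Let $\bar G=G/L$. Then $\bar K=\lg\bar
r\rg\times\lg\bar s\rg\cong C_4\times C_2$, where $K=\lg r,s\rg$. Put
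$e=\bar r^2$. By Steps 1 and 2, $[\bar K,\bar G]\le\lg e\rg$, and
$\bar w^2\in\{\bar c,\bar ce\}$ for outer $w$. Hence $\lg\bar
c,e\rg$ is a central four-group containing $\bar G'$. If $w$ is outer
and $[\bar w,\bar s]=1$, then
\begin{equation}\label{meet}
\lg\bar w,\bar s\rg\cap\lg\bar c,e\rg=\lg\bar w^2\rg,\qquad e\notin\lg\bar w,\bar s\rg.
\end{equation}

Suppose that $\bar s$ is not central. Then $[\bar s,\bar M]=\lg
e\rg$, and $\bar s$ commutes with $\bar w$ for some outer $w$. By
(\ref{meet}), neither $\lg w,s\rg L$ nor $\lg wr,s\rg L$ is
normalized by $M$. So both are abelian and $[r,s]=1$, which is false.
Thus $\bar s$ is central.

Let $X$ be the set of outer $w$ such that $\bar M$ does not normalize
$\lg\bar w\rg$. For $w\in X$, (\ref{meet}) shows that $M$ does not
normalize $\lg w,s\rg L$, and so $[w,s]=1$. Since also $[L,s]=1$, we
get $r\notin\lg X\rg L$. Write $\bar a^2=\bar ce^i$ and $\bar
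b^2=\bar ce^j$. Then $(\bar a\bar b)^2=\bar ce^{i+j}$.

Case 1. $\bar r$ is central. The images of $ar^{i+1}$, $br^{j+1}$ and
$abr^{i+j+1}$ have square $\bar ce$, and each has commutator $\bar c$
with $\bar a$ or $\bar b$. So these elements lie in $X$. Hence
$r\in\lg X\rg L$, a contradiction.

Case 2. $\bar r$ is not central. Renaming two of $a,b,ab$ as $a,b$,
we may assume that $[\bar r,\bar a]=e$ and $[\bar r,\bar b]=1$. Then
$ar,abr\in X$, so $a,ab\notin X$. This forces $\bar a^2=(\bar a\bar
b)^2=\bar c$, and hence $\bar b^2=\bar c$. Now $\lg\bar a\bar r,\bar
b\rg\cong Q_8$ does not contain $e=[\bar a\bar r,\bar a]$, contrary
to $\bar a\in M(\bar G)$.

\medskip
Step 4. The two types.
\medskip

Let $K'=\lg t\rg$. By Steps 1 and 3, $G$ induces inner automorphisms
on $K$. So $G=C_G(K)K$ and $C_G(K)/\lg t\rg\cong Q_8$. Let $x,y\in
C_G(K)$ lift generators of $Q_8$, and put $H=\lg x,y\rg$ and
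$z=[x,y]$. Each of $x^2,y^2,(xy)^2$ equals $z$ or $zt$, and an even
number of them equal $zt$. So we may assume that $x^2=z$. Then either
$y^2=z$ and $H\cong Q_8$, or $y^2=zt$ and $H\cong M_2(2,2)$.

We must exclude the pairs $(H,K)\cong(Q_8,Q_8)$ and $(M_2(2,2),D_8)$.
In the first, let $s\in K$ be any element of order $4$. In the
second, let $s\in K$ be any non-central involution. Choose $r\in K$
of order $4$ with $[r,s]=t$. In both cases $\lg xr,ys\rg\cong Q_8$
has center $\lg zt\rg$. Since $G=MK$, there is $l\in K$ with $yl\in
M$. Then $[l,s]=[yl,ys]\in\lg t\rg\cap\lg zt\rg=1$. The possible
elements $s$ generate $K$, so $l\in\lg t\rg$. But then
$[yl,xr]=z\notin\lg xr,ys\rg$, a contradiction. Hence $G$ is of type
(1) or (2).

\medskip

Conversely, let $F$ be of type (1) or (2), with $x,y,z,t$ as in Step
4. Then $[H,F]=\lg z\rg$. Suppose that $H$ does not normalize some
non-abelian subgroup $D$. Then $z\notin D$ and $D\not\le K\lg z\rg$.
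So $D$ contains an outer element, whose square must be $zt$. Hence
$D\cap\lg z,t\rg=\lg zt\rg=D'$ and $DK=F$. Choose $r,s\in K$ with
$xr,ys\in D$. Then $(xr)^2=(ys)^2=[xr,ys]=zt$. In type (1) this says
that $r^2=s^2=[r,s]=t$, which is impossible in $D_8$. In type (2) it
gives $s^2=1$ and $[r,s]=t$, which is impossible in $Q_8$. Therefore
$H\le M(F)$ and $z\in M(F)'\setminus K$.

Finally, take $s\in K\setminus\lg t\rg$ of order $2$ in type (1), and
of order $4$ in type (2). Then $\lg x,ys\rg\cong Q_8$ does not
contain $t$, and so is not normalized by $K$. Hence $F$ is not
metahamiltonian. \qed

\begin{cor}\label{last}
Let $G$ be a finite $p$-group with no subgroup of type {\rm (1)} or
{\rm (2)} in Theorem {\rm\ref{derived}}. Then $M(G)'$ lies in every
non-abelian subgroup of $G$.
\end{cor}
\demo Every non-abelian subgroup contains a minimal non-abelian
subgroup, to which Theorem \ref{derived} applies. \qed

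\medskip

A metahamiltonian group has no subgroup of either type. So, for
$M(G)=G$, Theorem \ref{main} and Corollary \ref{last} reduce to the
two theorems of An and Zhang quoted in the introduction.

\end{document}
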